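\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{The number of odd loose cycles in a hypergraph of given density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\exc}{\operatorname{exc}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}
\maketitle

\begin{abstract}
Let $r\geq 3$ and $l=2m+1\geq 5$. Deng, Han, Nie and Spiro \cite{dhns} showed that an $r$-uniform hypergraph with $n$ vertices and density $p=n^{-\delta}$, where $0<\delta<1$, contains at least $p^{l+s+o(1)}n^{(r-1)l}$ loose cycles of length $l$, with $s=(2l-3)/((r-1)l-3)$. Assuming that dense hypergraphs of high girth exist, they also showed that $s$ cannot be taken smaller than $1/((r-1)m-1)$. We close this gap by proving, unconditionally, that $s=1/((r-1)m-1)$ is admissible for all $r$ and $l$. The same bound holds for the Sidorenko gap of the cycle.

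We also count odd loose cycles in simple hypergraphs. As a consequence, a large graph with $\epsilon n^2$ edge-disjoint triangles has $\Omega(\epsilon^{l+1/(m-1)}n^l)$ cycles of length $l$.
\end{abstract}

\section{Introduction}
\label{introduction}

Take a graph cycle of length $l$ and enlarge each of its edges by $r-2$ new vertices of its own. The resulting $r$-uniform hypergraph, or $r$-graph, is the \emph{loose cycle} $C_l^r$, also known as the linear cycle. It has $l$ edges and $(r-1)l$ vertices. The \emph{density} of an $r$-graph $H$ on $n$ vertices is $p=r!|E(H)|/n^r$. A \emph{homomorphism} from $C_l^r$ to $H$ is a map between their vertex sets which sends every edge onto an edge.

A random $r$-graph of density $p$ admits about $p^ln^{(r-1)l}$ such homomorphisms, and the supersaturation problem asks how far below this number an arbitrary $r$-graph can fall. The \emph{Sidorenko gap} $s(C_l^r)$ is the least $s$ such that every $r$-graph with $n$ vertices and density $p$ admits at least $p^{l+s}n^{(r-1)l}$ homomorphisms from $C_l^r$. When $l$ is even the gap is zero, by the Cauchy--Schwarz and H\"older inequalities. When $l$ is odd and $r\geq 3$ the cycle is still $r$-partite, so the gap is finite, but Conlon, Lee and Sidorenko \cite{cls} discovered that it is positive. Nie and Spiro linked the gap to Tur\'an problems in random hypergraphs and found its value for triangles.

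\begin{theorem}[Nie and Spiro \cite{niespiro}]
\label{triangle}
For every $r\geq 3$ we have $s(C_3^r)=1/(r-2)$.
\end{theorem}

For longer odd cycles the natural candidates for extremal examples come from the hypergraph form of the girth conjecture of Erd\H{o}s (see \cite{niever} for the case $r=3$). A \emph{Berge cycle} of length $j\geq 2$ is a cycle of length $2j$ in the incidence graph between vertices and edges.

\begin{conjecture}
\label{girth}
For fixed $r\geq 3$ and $m\geq 2$ there are $r$-graphs with $k$ vertices, $k^{1+1/m-o(1)}$ edges and no Berge cycle of length at most $2m+1$.
\end{conjecture}

From now on we write $l=2m+1$ and
$$\sigma=\frac{1}{(r-1)m-1}.$$

\begin{theorem}[Deng, Han, Nie and Spiro \cite{dhns}]
\label{previous}
Fix $r\geq 3$, $l=2m+1\geq 5$ and $0<\delta<1$. Every $r$-graph with $n$ vertices and density $p=n^{-\delta}$ contains at least
$$p^{\,l+\frac{2l-3}{(r-1)l-3}+o(1)}\,n^{(r-1)l}$$
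copies of $C_l^r$. If Conjecture \ref{girth} holds, then some $r$-graphs of density $p=n^{-\delta+o(1)}$ contain at most $p^{l+\sigma-o(1)}n^{(r-1)l}$ copies.
\end{theorem}

This leaves open whether the exponent $l+\sigma$ can always be attained. We show that it can.

\begin{theorem}
\label{maintheorem}
Let $r\geq 3$ and $l=2m+1\geq 5$. Then $s(C_l^r)\leq \sigma$. Moreover, if $n$ is large enough in terms of $r$ and $l$, then every $r$-graph with $n$ vertices and density $p\geq(\log n)^7/n$ contains at least
$$\frac{p^{\,l+\sigma}\,n^{(r-1)l}}{(\log n)^{l+2}}$$
copies of $C_l^r$.
\end{theorem}

For $r=3$ the term added to $l$ in Theorem \ref{previous} equals $1$ whatever the length of the cycle, and Theorem \ref{maintheorem} replaces it by $1/(l-2)$. Any further reduction of the exponent, for any $r$ and $l$, would refute Conjecture \ref{girth}. The range of $p$ is best possible up to the logarithmic factor, because the $r$-graph formed by all edges through one vertex has density of order $1/n$ and contains no loose cycle.

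The idea of the proof comes from M\'eroueh's work \cite{meroueh} on the Ramsey numbers of loose cycles versus cliques, which in turn builds on \cite{cgj}, \cite{efrs}, \cite{kmv}, \cite{lizang} and \cite{sudakov}. He separates light pairs of vertices from heavy ones, through which a cycle can be lengthened. He then follows the successive neighbourhoods of a root until their growth slows down, and uses the fact that edges inside a neighbourhood close up into cycles through paths leading back to the root. In \cite{meroueh} there are no cycles of the given length, and the outcome is a large independent set. We run the same scheme in order to count cycles, replacing the size of a neighbourhood by the entropy of a random walk. The use of entropy and conditionally independent copies to count homomorphisms is well established; see Kopparty and Rossman \cite{kr} and Szegedy \cite{szegedy}.

The argument also applies to \emph{simple} hypergraphs, those in which two edges share at most one vertex. Collier-Cartaino, Graber and Jiang \cite{cgj} proved that a simple $r$-graph with no $C_l^r$ has $O(n^{1+1/m})$ edges, and Jiang and Yepremyan \cite{jy} solved the supersaturation problem in simple hypergraphs for even lengths. For odd lengths we obtain the following bound.

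\begin{theorem}
\label{simpletheorem}
For $r\geq 3$ and $l=2m+1\geq 5$ there exists $c_{r,l}>0$ such that, for $n$ large enough and $\epsilon\geq(\log n)/\sqrt n$, every simple $r$-graph with $n$ vertices and $\epsilon n^2$ edges contains at least $c_{r,l}\,\epsilon^{\,l+1/(m-1)}n^l$ copies of $C_l^r$.
\end{theorem}

A family of edge-disjoint triangles in a graph is a simple $3$-graph, and its loose cycles give distinct cycles of the graph. So, in the same range, $\epsilon n^2$ edge-disjoint triangles force $\Omega(\epsilon^{l+1/(m-1)}n^l)$ cycles of length $l$, and in particular $\Omega(\epsilon^6n^5)$ pentagons. This sharpens the asymmetric removal lemma of Gishboliner, Shapira and Wigderson \cite{gsw}, who proved a bound polynomial in $\epsilon$ with an exponent of about $2l$. Random graphs show that the exponent is at least $l$, and ours is optimal if Conjecture \ref{girth} holds (see Section \ref{remarks}).

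\section{Notation and Tools}
\label{tools}

The integers $r\geq 3$ and $l=2m+1\geq 5$ are fixed for the rest of the paper, and implied constants may depend on them. We let $H$ be an $r$-graph of density $p>0$ on a set $V$ of $n$ vertices. An \emph{ordered edge} is an $r$-tuple listing the vertices of an edge, and $\mathcal O$ is the set of ordered edges, so that $|\mathcal O|=pn^r$. Logarithms are natural.

For a random variable $U$ with finitely many values, $P_U$ denotes its law and $\Ent(U)$ its entropy. We write $I(U;T\mid W)$ for conditional mutual information. It is non-negative, and it vanishes when $U$ and $T$ are conditionally independent given $W$. We use the chain rule, and the data processing inequality in the following form: if $U$ and $T$ are conditionally independent given $(W,R)$, then $I(U;T\mid R)\leq I(W;T\mid R)$.

The \emph{deficit} of a random $k$-tuple $U$ of vertices is
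$$D(U)=k\log n-\Ent(U)=\E\log\big(n^kP_U(U)\big)\geq 0 .$$
For random tuples $U$, $W$, $T$, where $W$ may be empty, the definitions give
\begin{equation}
\label{identity}
D(U,W,T)=D(U,W)+D(W,T)-D(W)+I(U;T\mid W).
\end{equation}

Suppose that $W$ consists of some of the entries of a random tuple $S$, and that $(W',T')$ is a random tuple in which $W'$ has the same law as $W$. To \emph{glue $(W',T')$ to $S$ along $W$} is to adjoin new entries $T$, conditionally independent of $S$ given $W$, so that $(W,T)$ has the law of $(W',T')$. This leaves the law of $S$ unchanged, and by \eqref{identity} it increases the deficit by exactly $D(W',T')-D(W')$.

A tuple of small deficit has many possible values, even if a few outcomes are thrown away.

\begin{proposition}
\label{counting}
Let $S$ be a random $k$-tuple of vertices. Then $S$ takes at least $n^ke^{-D(S)}$ values. If $A\subseteq V^k$ and $\Prob(S\notin A)\leq\eta<1$, then $|A|\geq\frac12 n^{k(1-\eta)}e^{-D(S)}$.
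\end{proposition}

\begin{proof}
Entropy is at most the logarithm of the number of values. Conditioning on whether $S\in A$ gives $\Ent(S)\leq\log2+\log|A|+\eta k\log n$.
\end{proof}

\begin{proposition}
\label{comparison}
Let $Q$ be a probability distribution on a finite set in which $U$ takes its values, and let $K>0$. Then $\E\log Q(U)\leq\E\log P_U(U)$, and $Q(U)\leq KP_U(U)$ with probability at least $1-1/K$.
\end{proposition}

\begin{proof}
We have $\E[Q(U)/P_U(U)]\leq1$. Apply the inequalities of Jensen and Markov.
\end{proof}

To show that the vertices of a random cycle are distinct we use the probability of guessing $U$ from $W$, namely
$$\gamma(U\mid W)=\sum_w\max_u\Prob(U=u,\,W=w).$$
It does not increase when some entries of $W$ are forgotten.

\begin{proposition}
\label{guessing}
\leavevmode
\begin{enumerate}
\item If $A$ is a random set of size at most $k$ which is conditionally independent of $U$ given $W$, then $\Prob(U\in A)\leq k\gamma(U\mid W)$.
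\item If $W$ takes at most $M$ values and $P_{(U,W)}(U,W)\leq\theta$ with probability at least $1-\eta$, then $\gamma(U\mid W)\leq M\theta+\eta$.
\end{enumerate}
\end{proposition}

\begin{proof}
For the first part, condition on $W$ and $A$. For the second, the terms of the sum defining $\gamma$ which are at most $\theta$ contribute at most $M\theta$, and the others contribute at most $\eta$.
\end{proof}

\section{Light and Heavy Pairs}
\label{lightsection}

Our cycles will be assembled from copies of one random ordered edge, and all but two of their steps will use its first two vertices. A uniformly chosen edge is good enough for counting homomorphisms. For counting copies it is not, since a walk along pairs which lie in very many edges may have few ways of reaching its destination, and two such walks are then likely to meet. In this section we arrange for the first two vertices to form a light pair.

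\begin{definition}
A \emph{random edge} is a random element $X=(X_1,\ldots,X_r)$ of $\mathcal O$ whose law is invariant under exchanging the first two entries and under permuting the last $r-2$ entries. Its \emph{parameters} are
$$a=D(X_1,X_2),\quad b=D(X_1,X_3)=D(X_2,X_3),\quad c=D(X_1,X_2,X_3),\quad t=D(X).$$
\end{definition}

Adding the entries $X_3,\ldots,X_r$ one at a time, and applying \eqref{identity} with $W=(X_1,X_2)$, we find that
\begin{equation}
\label{budget}
t\geq a+(r-2)(c-a).
\end{equation}
We abbreviate the laws of $X_1$, $(X_1,X_j)$ and $(X_1,X_2,X_3)$ to $P_1$, $P_{1j}$ and $P_{123}$.

\begin{definition}
Let $X$ be a random edge, and let $X_2'$ be the new entry obtained by gluing $(X_1,X_2)$ to $X$ along $X_1$. We call $X$ \emph{$\eta$-spread} if $\gamma(X_1\mid X_2',X_j)\leq\eta$ for $j=2$ and $j=3$.
\end{definition}

In words, the middle vertex of a two-step walk is hard to guess from its ends. An $\eta$-spread edge also satisfies $\gamma(X_1\mid X_2)\leq\eta$.

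\begin{lemma}
\label{lightedge}
Suppose that $p\geq(\log n)^7/n$. Then there is a random edge $X$, uniformly distributed on a set $\mathcal O'\subseteq\mathcal O$, such that
\begin{enumerate}
\item the ratio $\lambda=|\mathcal O|/|\mathcal O'|$ is at most $r^3\log n$;
\item $b\geq a-\log(2\lambda)$;
\item $X$ is $\eta$-spread with $\eta=(4r^9+3)/\log n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w(x,y)=w(y,x)$ be the number of ordered edges beginning with $x,y$. Call a pair of vertices of an edge \emph{light} in that edge if it minimises $w$ among the pairs of the edge, and \emph{heavy} otherwise. At least $|\mathcal O|/\binom r2$ ordered edges begin with a light pair. Since $w\leq n^{r-2}$, there is a power of two $\tau$ such that the set $\mathcal O'$ of ordered edges which begin with a light pair satisfying $\tau\leq w<2\tau$ has size at least $|\mathcal O|/(\binom r2r\log_2n)$. This gives the first property, and $\mathcal O'$ has the required symmetries.

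Let $\beta=2\tau/|\mathcal O'|$, and let $\pi=w/|\mathcal O|$, which is a probability distribution on $V^2$. Then $P_{12}(x,y)\leq\beta$ for all $x,y$. Because the first pair of $X$ is light, we always have
\begin{equation}
\label{pibound}
\pi(X_1,X_3)\geq\pi(X_1,X_2)\geq\frac{\tau}{|\mathcal O|}=\frac{\beta}{2\lambda}.
\end{equation}
Thus $a\leq\log(n^2\beta)$, while Proposition \ref{comparison} gives
$$b\geq\E\log\big(n^2\pi(X_1,X_3)\big)\geq\log(n^2\beta)-\log(2\lambda).$$
The second property follows.

For the third, put $K=\log n$ and consider the probability distribution $Q(x,y,z)=P_{12}(x,y)P_{13}(x,z)/P_1(x)$. We apply Proposition \ref{comparison} twice with $\pi$ and once with $Q$. Together with \eqref{pibound} and the bound $P_{123}\leq n^{r-3}/|\mathcal O'|$, it shows that with probability at least $1-3/K$ we have
$$\beta\leq2\lambda KP_{12}(X_1,X_2),\qquad\beta\leq2\lambda KP_{13}(X_1,X_3),\qquad Q(X_1,X_2,X_3)\leq\frac{K\lambda}{pn^3}.$$
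Suppose that these three inequalities hold. The law of $(X_1,X_2',X_j)$ gives the observed triple the mass
$$\frac{P_{12}(X_1,X_2')\,P_{1j}(X_1,X_j)}{P_1(X_1)}.$$
This is at most $\beta^2/P_1(X_1)$ if $j=2$, and at most $\beta P_{13}(X_1,X_3)/P_1(X_1)$ if $j=3$. In both cases it is at most $(2\lambda K)^2Q(X_1,X_2,X_3)\leq4\lambda^3K^3/(pn^3)$. By Proposition \ref{guessing},
$$\gamma(X_1\mid X_2',X_j)\leq\frac{4\lambda^3K^3}{pn}+\frac3K\leq\frac{4r^9+3}{\log n},$$
as required.
\end{proof}

\section{Skeletons}
\label{skeletonsection}

Once the $l$ vertices of degree two of a loose cycle have been placed, its edges can be filled in independently of each other. The difficulty therefore lies in choosing these $l$ vertices. In this section and the next, $X$ is an arbitrary random edge with parameters $a,b,c,t$.

\begin{definition}
A \emph{skeleton} is a random tuple $S=(S_1,\ldots,S_l)$ of vertices such that
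\begin{enumerate}
\item $(S_i,S_{i+1})$ has the law of $(X_1,X_2)$ for $1\leq i\leq l-2$;
\item $(S_1,S_l)$ and $(S_{l-1},S_l)$ both have the law of $(X_1,X_3)$.
\end{enumerate}
Its \emph{excess} is $\exc(S)=D(S)-(l-2)a-2b$. Its \emph{completion} is the tuple $F$ obtained by gluing a copy of $X$ along each of these $l$ pairs.
\end{definition}

The completion has $(r-1)l$ entries, and each of its values is a homomorphism from $C_l^r$ to $H$. Its deficit is
\begin{equation}
\label{completion}
D(F)=D(S)+(l-2)(t-a)+2(t-b)=lt+\exc(S).
\end{equation}
So we are looking for a skeleton of small excess. We shall build two, both out of the following walks.

Let $(Y_0,Y_1)$ have the law of $(X_1,X_2)$, and repeatedly glue $(X_1,X_2)$ along the last vertex until $Y_0,\ldots,Y_{m-1}$ are defined. Then glue $(X_1,X_2,X_3)$ along $Y_{m-1}$, which plays the part of $X_1$, and call the two new vertices $Y_m$ and $Z$. Put
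$$Y=(Y_0,\ldots,Y_{m-1},Y_m),\qquad Y^*=(Y_0,\ldots,Y_{m-1},Z).$$
Both are Markov chains, and $Y$ is stationary and reversible by the symmetry of $X$. Since deficits are non-negative,
\begin{equation}
\label{walks}
D(Y)\leq ma,\qquad D(Y^*)\leq(m-1)a+b.
\end{equation}

\begin{lemma}
\label{inner}
Suppose that $X$ is $\eta$-spread. Let $S$ be obtained from a random tuple $T$ by gluing copies of $Y$ or $Y^*$ along their two ends, all these ends being entries of $T$. Let $v$ be an entry of $S$ which is an inner vertex of one of the copies. If $A$ is a set of at most $k$ vertices determined by the other entries of $S$, then $\Prob(v\in A)\leq k\eta$.

Likewise, if $A$ is a set of at most $k$ vertices determined by $(Y_m,Z)$, then $\Prob(Y_0\in A)\leq k\eta$.
\end{lemma}

\begin{proof}
The law of $S$ is the product of a function of $T$ and of functions of consecutive pairs on the glued walks. Only two of these factors involve $v$. Hence, given its two neighbours on the walk, $v$ is conditionally independent of all the other entries. The triple formed by $v$ and its neighbours has the law of $(X_1,X_2',X_j)$ for $j=2$ or $j=3$, so Proposition \ref{guessing} applies.

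For the last statement, $Y_0$ is conditionally independent of $(Y_m,Z)$ given $Y_1$, because $m\geq2$, and $\gamma(Y_0\mid Y_1)=\gamma(X_1\mid X_2)\leq\eta$.
\end{proof}

The first skeleton is an even cycle with one step lengthened. This is efficient when the pair being replaced has many possible third vertices.

\begin{lemma}
\label{lengthening}
There is a skeleton $S$ with $\exc(S)\leq c-2b$. If $X$ is $\eta$-spread and $\gamma(X_3\mid X_1,X_2)\leq\eta$, then any two entries of $S$ coincide with probability at most $\eta$.
\end{lemma}

\begin{proof}
Start from $(Y_0,Y_m)$ and glue two copies of $Y$ along their ends. This gives a closed walk, whose vertices we list in cyclic order as $S_1,\ldots,S_{2m}$. Its deficit is $2D(Y)-D(Y_0,Y_m)\leq2ma$. Now glue $(X_1,X_2,X_3)$ along the pair $(S_1,S_{2m})$ and call the new vertex $S_l$. The result is a skeleton with $D(S)\leq2ma+c-a=(l-2)a+c$, which gives the bound on the excess.

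Lemma \ref{inner}, applied before the last gluing, deals with any two of $S_1,\ldots,S_{2m}$. Finally, $S_l$ is conditionally independent of these vertices given $(S_1,S_{2m})$, so Proposition \ref{guessing} deals with the remaining pairs.
\end{proof}

\section{Neighbourhoods of a Random Vertex}
\label{neighbourhoodsection}

We first describe the second skeleton informally. Join two vertices when they lie in a common edge of $H$, and imagine that the resulting graph is $d$-regular and highly symmetric. Let $\Gamma_i$ be the set of ends of walks of length $i$ from a root. As $|\Gamma_1|=d$ and $|\Gamma_m|\leq n$, one of the ratios $|\Gamma_{i+1}|/|\Gamma_i|$ with $1\leq i<m$ is at most $(n/d)^{1/(m-1)}$. Suppose that the last one is. Every edge of $H$ through a vertex of $\Gamma_{m-1}$ has at least two further vertices, and these lie in $\Gamma_m$. Since $\Gamma_m$ is not much larger than $\Gamma_{m-1}$, it contains many adjacent pairs. Each of them, with any two walks back to the root, closes a walk of length $2m+1$. For pentagons, a count of a similar kind is made in \cite{gsw}.

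Entropy makes this precise with no assumption of regularity, and it also ensures that the slowest growth occurs at the last step. The latter fact is classical (see for instance \cite{kv}), and we include its proof. For $1\leq i\leq m$ let $g_i=I(Y_0;Y_i)$. This quantity takes the place of $\log(n/|\Gamma_i|)$.

\begin{lemma}
\label{slowgrowth}
We have $g_{m-1}-g_m\leq a/(m-1)$.
\end{lemma}

\begin{proof}
Let $1\leq i\leq m-1$. The Markov property gives $I(Y_0;Y_i,Y_{i+1})=g_i$, so by the chain rule
$$g_i-g_{i+1}=I(Y_0;Y_i\mid Y_{i+1}).$$
If $i\geq2$, then $Y_0$ and $Y_i$ are conditionally independent given $(Y_1,Y_{i+1})$. By data processing and stationarity,
$$g_i-g_{i+1}\leq I(Y_1;Y_i\mid Y_{i+1})=I(Y_0;Y_{i-1}\mid Y_i)=g_{i-1}-g_i.$$
The last of the $m-1$ differences is therefore the smallest, and their sum is $g_1-g_m\leq g_1=a-2D(X_1)\leq a$.
\end{proof}

\begin{lemma}
\label{closing}
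Let $S$ be obtained from $T=(Y_0,Y_m,Z)$ by gluing a copy of $Y$ along $(Y_0,Y_m)$ and a copy of $Y^*$ along $(Y_0,Z)$. Then $S$, suitably ordered, is a skeleton with $\exc(S)\leq a/(m-1)$. If $X$ is $\eta$-spread, then any two entries of $S$ coincide with probability at most $\eta$.
\end{lemma}

\begin{proof}
List the entries by going from $Y_m$ to $Y_0$ along the first copy and then from $Y_0$ to $Z$ along the second. There are $2m+1$ of them, the last being $Z$. The pair $(Y_m,Z)$ has the law of $(X_2,X_3)$, which is that of $(X_1,X_3)$. Hence $S$ is a skeleton.

Put $u=D(X_1)\geq0$. The root $Y_0$ is conditionally independent of $(Y_m,Z)$ given $Y_{m-1}$. By \eqref{identity} and data processing,
$$D(T)=u+b+I(Y_0;Y_m,Z)\leq u+b+g_{m-1}.$$
Also $D(Y_0,Y_m)=2u+g_m$ and $D(Y_0,Z)\geq0$. Using \eqref{walks} we obtain
\begin{align*}
D(S)&=D(T)+\big(D(Y)-D(Y_0,Y_m)\big)+\big(D(Y^*)-D(Y_0,Z)\big)\\
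&\leq(u+b+g_{m-1})+(ma-2u-g_m)+\big((m-1)a+b\big)\\
&\leq(l-2)a+2b+(g_{m-1}-g_m).
\end{align*}
The bound on the excess now follows from Lemma \ref{slowgrowth}.

The vertices $Y_m$ and $Z$ are always distinct, being different entries of an ordered edge. Every other pair of entries includes $Y_0$ or an inner vertex, and is covered by Lemma \ref{inner}.
\end{proof}

\section{Proof of Theorem \ref{maintheorem}}
\label{mainsection}

The skeleton of Lemma \ref{closing} has small excess unless $a$ is large, and that of Lemma \ref{lengthening} has small excess unless $c-2b$ is large. Inequality \eqref{budget} prevents these two quantities from being large together.

\begin{lemma}
\label{best}
Let $X$ be a random edge with $b\geq a-\kappa$, where $\kappa\geq0$. Then the completion $F$ of one of the skeletons of Lemmas \ref{lengthening} and \ref{closing} satisfies $D(F)\leq(l+\sigma)t+\kappa$.
\end{lemma}

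\begin{proof}
Let $x$ be the smaller of the two excesses. Then $a\geq(m-1)x$ and $c-a\geq x+2b-a\geq x+a-2\kappa$. By \eqref{budget},
$$t\geq(r-1)a+(r-2)x-2(r-2)\kappa\geq\big((r-1)m-1\big)x-2(r-2)\kappa.$$
As $m\geq2$ we have $2(r-2)\sigma\leq1$, and so $x\leq\sigma t+\kappa$. Now apply \eqref{completion}.
\end{proof}

To bound the Sidorenko gap, take $X$ uniform on $\mathcal O$. Then $a=b$ and $t=\log(1/p)$. By Lemma \ref{best} with $\kappa=0$ and Proposition \ref{counting}, there are at least $p^{l+\sigma}n^{(r-1)l}$ homomorphisms from $C_l^r$ to $H$. Thus $s(C_l^r)\leq\sigma$.

Suppose now that $n$ is large and $p\geq(\log n)^7/n$, and let $X$, $\mathcal O'$, $\lambda$ and $\eta$ be given by Lemma \ref{lightedge}. Then $t=\log(\lambda/p)$, and Lemma \ref{best} with $\kappa=\log(2\lambda)$ provides a skeleton $S$ whose completion satisfies
\begin{equation}
\label{finaldeficit}
e^{-D(F)}\geq\frac1{2\lambda}\left(\frac p\lambda\right)^{l+\sigma}.
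\end{equation}

Let us check that $F$ is usually injective. Since $X$ is uniform on $\mathcal O'$, for every $j$ we have
$$\gamma\big(X_j\mid(X_i)_{i\neq j}\big)\leq\frac{n^{r-1}}{|\mathcal O'|}=\frac{\lambda}{pn}\leq\eta.$$
In particular $\gamma(X_3\mid X_1,X_2)\leq\eta$. So whichever skeleton was chosen, any two of its entries coincide with probability at most $\eta$. Consider next an entry of $F$ outside $S$. It belongs to exactly one of the glued copies of $X$, and it differs from the other $r-1$ entries of that copy. Given those entries it is conditionally independent of the rest of $F$. By Proposition \ref{guessing}, it coincides with any other specified entry with probability at most $\eta$.

Hence $F$ fails to be injective with probability at most $(rl)^2\eta=O(1/\log n)$. Since $n^{O(1/\log n)}=O(1)$, Proposition \ref{counting} and \eqref{finaldeficit} show that the number of injective homomorphisms is
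$$\Omega\left(\frac{p^{l+\sigma}n^{(r-1)l}}{(\log n)^{l+\sigma+1}}\right).$$
Each copy of $C_l^r$ accounts for a bounded number of these, and $\sigma\leq1/3$. For large $n$ the number of copies is therefore at least $p^{l+\sigma}n^{(r-1)l}/(\log n)^{l+2}$, and Theorem \ref{maintheorem} is proved. \qed

\section{Proof of Theorem \ref{simpletheorem}}
\label{simplesection}

In a simple hypergraph a pair lies in at most one edge, so the lengthening of Lemma \ref{lengthening} never yields a loose cycle. We use Lemma \ref{closing} alone. The edges of the cycle are now determined by its skeleton, and we must show that they rarely meet where they should not.

Let $H$ be simple with $\epsilon n^2$ edges, let $X$ be uniform on $\mathcal O$, and put $q=r(r-1)\epsilon$. The pairs $(X_1,X_2)$ and $(X_1,X_3)$ are both uniform on a set of size $qn^2$, so $a=b=\log(1/q)$. Let $K=\log n$. By Proposition \ref{comparison}, with $Q$ uniform on $V$, we have $P_1(X_1)\geq1/(Kn)$ with probability at least $1-1/K$. In that case the triple $(X_1,X_2',X_j)$ has mass at most $Kn/(qn^2)^2$. Proposition \ref{guessing} gives
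$$\gamma(X_1\mid X_2',X_j)\leq\frac K{q^2n}+\frac1K\leq\frac2{\log n},$$
so $X$ is $\eta$-spread with $\eta=2/\log n$.

Let $S$ be the skeleton of Lemma \ref{closing}. It satisfies
\begin{equation}
\label{simpledeficit}
e^{-D(S)}\geq q^{\,l+1/(m-1)}.
\end{equation}
Reading indices modulo $l$, let $e_i$ be the edge of $H$ containing $S_i$ and $S_{i+1}$, and call these two entries the \emph{ends} of $e_i$. Apart from the edge with ends $Y_m$ and $Z$, every $e_i$ has an end which is an inner vertex in the sense of Lemma \ref{inner}.

\begin{claim}
\label{vertexedge}
If the entry $u$ of $S$ is not an end of $e_i$, then $\Prob(u\in e_i)\leq(r+1)\eta$.
\end{claim}

\begin{proof}[Proof of Claim \ref{vertexedge}]
If $u$ is an inner vertex, apply Lemma \ref{inner} with $A=e_i$. Suppose next that $e_i$ has an inner end $v$, and let $v'$ be its other end. We have $u=v'$ with probability at most $\eta$. If $u\neq v'$ and $u\in e_i$, then $v$ lies in the unique edge through $u$ and $v'$, and by Lemma \ref{inner} this has probability at most $r\eta$. In the only remaining case, $u$ is $Y_0$ and the ends of $e_i$ are $Y_m$ and $Z$. The last part of Lemma \ref{inner} then applies.
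\end{proof}

\begin{claim}
\label{edgeedge}
If $j\notin\{i-1,i,i+1\}$, then $\Prob(e_i\cap e_j\neq\emptyset)\leq(r^2+r+1)\eta$.
\end{claim}

\begin{proof}[Proof of Claim \ref{edgeedge}]
By symmetry we may assume that $e_i$ has an inner end $v$. Let $u$ be its other end. Neither entry is an end of $e_j$, so $\Prob(u\in e_j)\leq(r+1)\eta$ by Claim \ref{vertexedge}. If $u\notin e_j$, let $A$ be the union of the edges which contain $u$ and meet $e_j$; otherwise let $A=\emptyset$. This set is determined by the entries other than $v$, and $|A|\leq r^2$ because $H$ is simple. If $u\notin e_j$ and $e_i$ meets $e_j$, then $v\in A$. By Lemma \ref{inner} this has probability at most $r^2\eta$.
\end{proof}

So with probability $1-O(1/\log n)$, any two non-consecutive edges among $e_1,\ldots,e_l$ are disjoint. When this happens, consecutive edges are distinct, since $e_i=e_{i+1}$ would make $e_{i-1}$ meet $e_{i+1}$. As $H$ is simple it follows that $e_i\cap e_{i+1}=\{S_{i+1}\}$ for every $i$. The edges then form a copy of $C_l^r$, and each copy arises in this way from at most $2l$ values of $S$. Proposition \ref{counting} and \eqref{simpledeficit} give $\Omega(q^{l+1/(m-1)}n^l)$ copies, which proves Theorem \ref{simpletheorem}. \qed

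\section{Further Remarks}
\label{remarks}

Theorems \ref{maintheorem} and \ref{simpletheorem} are unconditional, but the optimality of their exponents rests on Conjecture \ref{girth}, which we have not proved. For completeness we recall why it follows from the conjecture. The construction is that of \cite{dhns}.

Take an $r$-graph as in Conjecture \ref{girth}, with $k$ vertices and $h$ edges. Repeatedly delete all edges at a vertex of degree less than $d=h/(2k)$. At least $h/2$ edges survive; call the resulting $r$-graph $G$. The paths of $m$ edges starting at a vertex of degree $\Delta$ in $G$ have distinct ends, so $\Delta(d-1)^{m-1}\leq k$. Hence $G$ has maximum degree $k^{1/m+o(1)}$ and density $p=k^{1+1/m-r+o(1)}$.

A homomorphism from $C_l^r$ to $G$ traces a closed walk of length $2l$ in the incidence graph, and by the girth condition this walk lies in a tree. The walk always enters and leaves an edge of $G$ through different vertices, so each edge of $G$ that it visits is visited at least twice. The image of the homomorphism is thus a connected hypergraph with at most $m$ edges. It follows that the number of homomorphisms is at most
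$$k\cdot k^{1+o(1)}=p^{l+\sigma-o(1)}k^{(r-1)l}.$$
Together with Theorem \ref{maintheorem}, this shows that Conjecture \ref{girth} implies
$$s(C_{2m+1}^r)=\frac1{(r-1)m-1},$$
a formula which agrees with Theorem \ref{triangle} at $m=1$. Blowing up the vertices of $G$ into classes of equal size gives the examples of Theorem \ref{previous}. For $r=3$ one may instead place a Latin square on the three classes of each edge. This gives simple $3$-graphs with $\epsilon=k^{1/m-1+o(1)}$ and at most $k^{2+o(1)}(n/k)^l=\epsilon^{l+1/(m-1)-o(1)}n^l$ cycles of length $l$ in the graph of covered pairs, matching Theorem \ref{simpletheorem} and its consequence for triangles.

For $l=5$, Theorem \ref{simpletheorem} begins within a logarithmic factor of the number of edges at which \cite{cgj} guarantees a single cycle. For $l\geq7$ it says nothing about simple hypergraphs with between $n^{1+1/m}$ and $n^{3/2}$ edges. Inequality \eqref{simpledeficit} remains true there, but the middle vertex of a two-step walk may be determined by its ends, and a different argument would be needed to keep the two walks of Lemma \ref{closing} apart.

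\end{document}
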